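\documentclass[preprint,numerical]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Energy-entropy crossover of trapped Fermi gases at every particle number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The chemical potential $\mu_N=F_{N+1}-F_N$ of an ideal gas of exactly $N$ trapped fermions is studied without a continuum approximation or a thermodynamic limit. An exact formula for the entropy of adding one particle is derived, and its sign is related to the single-particle spectrum. If the level spacings increase, it is proved for every $N\ge1$ that $\mu_N$ returns to the Fermi energy at exactly one temperature $T^*_N>0$, that it decreases from there on, and that $T_N^*$ increases with $N$. If the spacings do not increase, $\mu_N$ decreases at all temperatures. The first case is shown to include the exact spectra of the one-dimensional box and of all the traps $x^4,x^6,x^8,\dots$. In an isotropic harmonic trap of any dimension, $T^*_N$ exists if and only if the Fermi shell is at least half filled, and it is then unique.
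\end{abstract}

\maketitle

\section{\label{sect:1}Introduction}

The ideal Fermi gas (IFG) is the starting point for the description of degenerate matter. Trapped atoms realize it closely \cite{DeMarco}, and samples with a small, prescribed number of fermions can be prepared \cite{Serwane}. For such samples the discreteness of the spectrum and the conservation of the particle number both matter.

In the thermodynamic limit, an IFG with density of states proportional to $\ve^{d/s-1}$ behaves anomalously when $d/s<1$. Here $d$ is the dimension, and $1/s=1/2+1/\alpha$ for a trap $r^\alpha$. The chemical potential rises above the Fermi energy $E_F$ before falling to its classical values \cite{Grether,Sevilla}. A similar maximum has since been found in the one-dimensional Bose gas, from expansions and numerical solutions of the Bethe-ansatz equations \cite{DeRosi17,DeRosi22,Kerr}.

Sevilla \cite{Sevilla} singled out the temperature $T^*>0$ at which the chemical potential returns to $E_F$. His argument is made in the canonical ensemble: the free-energy cost of one more fermion, measured from $E_F$, is dominated by energy below $T^*$ and by entropy above it. He supported this picture with numerical curves for some tens of particles in a box, and with the closed formula for the one-dimensional harmonic trap, which has no $T^*$.

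The argument presupposes that the balance changes only once. This is not evident, since canonical occupation numbers are correlated and do not follow the Fermi-Dirac law. Exact recursions and correlation formulas are available for the canonical IFG \cite{Borrmann,Schonhammer,Barghathi}, and shell effects have been studied in the grand canonical ensemble \cite{Schneider}. To our knowledge, however, the number of crossings at finite $N$ has not been determined, even for the box.

In this paper we determine it for every $N$, under a condition on the levels that does not require a power law. In section \ref{sect:2} the entropy of adding a fermion is calculated, and in section \ref{sect:3} its sign is found. In section \ref{sect:4} we prove that $T_N^*$ is unique and increases with $N$. Specific traps are treated in section \ref{sect:5}, and section \ref{sect:6} contains the conclusions.

\section{\label{sect:2}General relations and the entropy of adding one fermion}

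We set $k_B=1$ and $\beta=1/T$. The levels $\ve_0\le\ve_1\le\cdots$ form an infinite sequence, listed with multiplicity, and $\sum_ie^{-\beta\ve_i}<\infty$ for all $\beta>0$. For $N\ge1$, with $Z_k$ the partition function of $k$ fermions,
\begin{equation}\label{mu}
\mu_N(T)=T\ln\frac{Z_N}{Z_{N+1}}=\Delta U-T\Delta S,\qquad \mu_N'(T)=-\Delta S,
\end{equation}
where $\Delta U=U_{N+1}-U_N$ and $\Delta S=S_{N+1}-S_N$. As in Ref.~\cite{Sevilla}, the Fermi energy is $E_F=\mu_N(0^+)=\ve_N$. Since $(N+1)Z_{N+1}\ge Z_N\sum_{i\ge N}e^{-\beta\ve_i}$, we have $\mu_N\to-\infty$ as $T\to\infty$.

For a given energy $\mu$ put $u_i=(\ve_i-\mu)/T$ and $x_i=e^{-u_i}$. Then $e^{k\beta\mu}Z_k$ is the elementary symmetric function $e_k(x)$, taken to be zero for $k<0$. Newton's inequalities,
\begin{equation}\label{Newton}
e_k^2\ge(1+1/k)\,e_{k-1}e_{k+1},
\end{equation}
show that $e_{k+1}/e_k$ strictly decreases with $k$. Applied with one weight omitted, they also show that $e_{k+1}/e_k$ strictly increases with each $x_i$. Equivalently, each mean occupation $\langle n_i\rangle_k$ strictly increases with $k$.

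In this section and the next we fix $T$ and take $\mu=\mu_N(T)$. The numbers $p_k=e_k/e_N$ then satisfy
\begin{equation}\label{mode}
p_N=p_{N+1}=1,\qquad p_k\le1\quad\text{for all }k.
\end{equation}
We write
\begin{equation}
P(z)=\sum_kp_kz^k,\qquad f_i(z)=\frac{x_iz}{1+x_iz},\qquad \nu(z)=\sum_if_i(z)=\frac{zP'(z)}{P(z)} .
\end{equation}
The weights $w_i=\langle n_i\rangle_{N+1}-\langle n_i\rangle_N$ are positive and sum to one, and Eq.~\eqref{mu} gives $\Delta S=\sum_iw_iu_i$. Direct integration yields
\begin{equation}\label{ui}
u_i=\int_0^1\left[1-f_i(1/t)-f_i(t)\right]\frac{dt}{t}.
\end{equation}
The integrand has constant sign and $\sum_iw_i|u_i|<\infty$, so the sum over $i$ can be taken inside the integral.

To evaluate that sum, define $h_k(y)=p_k\sum_i\langle n_i\rangle_k[1-f_i(y)]$ for $y>0$. We use the identities
\[
\sum_kp_k\langle n_i\rangle_kz^k=P(z)f_i(z),\qquad (z-y)f_i(z)f_i(y)=zf_i(y)-yf_i(z).
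\]
Multiplying the second by $P(z)$, summing over $i$ and comparing coefficients of $z^{k+1}$ gives
\begin{equation}\label{rec}
h_k-yh_{k+1}=[k-\nu(y)]\,p_k .
\end{equation}
Because $h_0=0$, $0\le h_k\le kp_k$ and $P$ is entire, this can be iterated in either direction:
\begin{equation}
h_k=\sum_{l\ge k}[l-\nu(y)]p_ly^{l-k}=\sum_{l<k}[\nu(y)-l]p_ly^{l-k}.
\end{equation}
Now $\sum_iw_i[1-f_i(y)]=h_{N+1}-h_N$. For $y=t$ we eliminate $h_N$ by Eq.~\eqref{rec} and use the first series. For $y=1/t$ we eliminate $h_{N+1}$ and use the second. The results are
\begin{align*}
\sum_iw_if_i(t)&=t[N+1-\nu(t)]-(1-t)\sum_{j\ge1}t^j[N+1+j-\nu(t)]p_{N+1+j},\\
\sum_iw_i[1-f_i(1/t)]&=t[\nu(1/t)-N]-(1-t)\sum_{j\ge1}t^j[\nu(1/t)-N+j]p_{N-j}.
\end{align*}
We subtract, use $t=(1-t)\sum_{j\ge1}t^j$, and put $G(t)=\nu(t)+\nu(1/t)-2N-1$. This gives
\begin{multline}\label{DS}
\Delta S=\int_0^1dt\,(1-t)\sum_{j\ge1}t^{j-1}\Big\{G(t)\,(1-p_{N+1+j})\\
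+[\nu(1/t)-N+j]\,(p_{N+1+j}-p_{N-j})\Big\}.
\end{multline}
Expression \eqref{DS} is exact for any spectrum, any $N$ and any $T$. It relates the slope of $\mu_N$ to the asymmetry of the sequence $p_k$ about its two largest terms.

\section{\label{sect:3}Particle-hole asymmetry and the sign of $\Delta S$}

The asymmetry of the spectrum about the Fermi level is measured by the midpoints
\begin{equation}
m_j=\tfrac12(\ve_{N+j}+\ve_{N-j}),\qquad 0\le j\le N .
\end{equation}
We call an energy $\mu$ \emph{regular} if there are no indices $j<l$ with $m_j<\mu<m_l$. Only the lowest $2N+1$ levels enter this condition.

\medskip\noindent\textbf{Theorem 1.} \emph{At any temperature at which $\mu_N(T)$ is regular, $\Delta S>0$, that is, $\mu_N'(T)<0$.}
\medskip

We shall show that every term of Eq.~\eqref{DS} is nonnegative. For this we need a rule of signs.

\medskip\noindent\textbf{Lemma.} \emph{Let $a_1\ge\dots\ge a_M>0$ and $b_1\ge\dots\ge b_M>0$, and let the nonzero differences $a_i-b_i$ form $r$ maximal blocks of constant sign. For every $\gamma>0$, the sequence $\gamma e_k(a)-e_k(b)$, $0\le k\le M$, changes sign at most $r$ times, zeros being ignored.}
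\medskip

The proof combines the classical variation-diminishing property \cite{Karlin} with a deformation of the weights. A related deformation was used by Yu \cite{Yu} to count crossings of gamma convolutions.

We argue by induction on $r$, the case $r=0$ being clear. Let $\sigma$ be the sign of the first block, and suppose that there are more than $r$ sign changes. We can then choose $k_0<\dots<k_r$ such that $\gamma e_{k_l}(a)-e_{k_l}(b)$ has sign $\sigma(-1)^l$. Moving $a$ slightly toward $b$ along a straight line preserves the hypotheses and these signs. After this move, $a_i>a_{i'}$ whenever $i<i'$, $a_i<b_i$ and $a_{i'}>b_{i'}$.

Consider the pairs $(c,\gamma')$ with each $c_i$ between $a_i$ and $b_i$, and with
\begin{equation}\label{constraints}
\sigma(-1)^l\left[\gamma'e_{k_l}(c)-\gamma e_{k_l}(a)\right]\ge0,\qquad 0\le l\le r .
\end{equation}
They form a nonempty compact set on which $\gamma'>0$. Choose a pair that minimizes $\sum_i|c_i-b_i|$. We may take $c$ in decreasing order, since sorting respects the bounds and does not increase this distance. The sequence $\gamma'e_k(c)-e_k(b)$ has at least $r$ sign changes. By the induction hypothesis, each of the $r$ blocks therefore contains an index with $c_i\ne b_i$.

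Pick one such index in each block, and call the corresponding weights $v_1,\dots,v_r$. They are strictly decreasing. Indeed, for chosen indices $i<i'$ in consecutive blocks, either $c_i>b_i\ge b_{i'}>c_{i'}$ or $c_i\ge a_i>a_{i'}\ge c_{i'}$.

Let $C(z)$ be the product of $1+c_iz$ over the other $M-r$ indices. When $\gamma'$ and the $v_q$ are varied, the polynomial $\gamma'\prod_i(1+c_iz)$ changes at the rate $R(z)C(z)$, where
\begin{equation}
R(z)=\dot\gamma'\prod_q(1+v_qz)+\gamma'\sum_q\dot v_q\,z\prod_{q'\ne q}(1+v_{q'}z).
\end{equation}
The values of $R$ at $0$ and at the points $-1/v_q$ can be prescribed independently, so $R$ is an arbitrary polynomial of degree at most $r$. By the dual Jacobi-Trudi identity \cite{Macdonald}, the determinant of coefficients $\det(C_{k_l-m})_{l,m=0}^r$ is a Schur polynomial in $M-r$ positive variables, for a partition with $k_r-r\le M-r$ rows. It is thus positive. Hence $R$ can be chosen so that the coefficient of $z^{k_l}$ in $RC$ is $\sigma(-1)^l$ for every $l$.

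If the coefficients of $(1+cz)Q(z)$, with $c>0$, contain a strictly alternating pattern of signs, those of $Q$ contain the same pattern. This is because each nonzero $Q_k+cQ_{k-1}$ shares its sign with $Q_k$ or $Q_{k-1}$. Removing the factors of $C$ one at a time, we find $\sigma(-1)^mR_m>0$ for $0\le m\le r$. So $R$ has sign $\sigma$ on the negative axis. From
\[
R(-1/v_q)=-\gamma'\,\frac{\dot v_q}{v_q}\prod_{q'\ne q}\left(1-\frac{v_{q'}}{v_q}\right)
\]
it follows that $\dot v_q$ has sign $-\sigma(-1)^{q-1}$. Every chosen weight therefore moves toward its $b_i$. A small step preserves \eqref{constraints} and reduces the distance, which is a contradiction. The lemma is proved.

Assume now that $\mu=\mu_N(T)$ is regular. Comparing the spectrum with its particle-hole reflection, we show that
\begin{equation}\label{skew}
p_{N+1+j}\ge p_{N-j}\qquad(j\ge1).
\end{equation}
This holds strictly for $j>N$. Suppose that it fails for some $j\le N$. Insert one very small additional weight $x<x_{2N}$. Then $e_{N+1}-e_N$ becomes $x(e_N-e_{N-1})>0$, and the differences $e_{N+1+l}-e_{N-l}$ have signs $+,-,+$ at $l=0,j,N+1$. These signs persist if only the largest $N+L+1$ weights are kept, with $L>N$ large.

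For $-L\le l\le L$ define $a_l=x_{N+l}$ if $l\ge-N$, and $a_l=X$ otherwise, with $X$ large. Put $b_l=1/a_{-l}$. Both sequences are nonincreasing. The difference $a_l-b_l$ has the sign of $\mu-m_{|l|}$ for $|l|\le N$, and is positive for $|l|>N$. By regularity there are at most three blocks. With $\gamma=1/\prod_la_l$,
\[
\gamma e_k(a)-e_k(b)=\gamma\,[e_k(a)-e_{2L+1-k}(a)].
\]
Since $X^{N-L}e_{k+L-N}(a)\to e_k(x)$ as $X\to\infty$, this sequence has signs $+,-,+$ at three indices $k>L$. It is odd under $k\to2L+1-k$, so it changes sign at least five times. This contradicts the lemma and proves \eqref{skew}.

A first consequence is
\begin{equation}\label{G1}
G(1)=\frac1{P(1)}\sum_{j\ge1}(2j+1)(p_{N+1+j}-p_{N-j})>0 .
\end{equation}
In particular, $\nu(1/t)\ge\nu(1)>N+\frac12$ for $0<t<1$.

It remains to show that $G(t)>0$. Let $\mathcal N(\ve)$ be the number of levels below $\ve$, and define, for $E>0$ away from the jumps,
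\begin{equation}\label{J}
J(E)=\mathcal N(\mu+E)+\mathcal N(\mu-E)-2N-1 .
\end{equation}
Suppose that $J(E)>0>J(E')$ with $E<E'$. Write $\mathcal N(\mu+E)=N+1+j$ and $\mathcal N(\mu+E')=N+l$. Then $\mathcal N(\mu-E)\ge N+1-j$ and $\mathcal N(\mu-E')\le N-l$. Hence $0\le j<l\le N$ and $m_j<\mu<m_l$, contrary to regularity. As $J>0$ for large $E$, there is $v_0\ge0$ such that $J(Tv)\le0$ for $v<v_0$ and $J(Tv)\ge0$ for $v>v_0$.

With $Y=(t+1/t)/2\ge1$ one has
\[
f_i(t)+f_i(1/t)=\int_{u_i}^\infty K_t(v)\,dv,\qquad K_t(v)=\frac{1+Y\cosh v}{(Y+\cosh v)^2}.
\]
The kernel is even and $\int_0^\infty K_t\,dv=1$, so $G(t)=\int_0^\infty J(Tv)K_t(v)\,dv$. In the ratio
\[
\frac{K_t(v)}{K_1(v)}=\frac{1+Y\cosh v}{Y+\cosh v}\cdot\frac{1+\cosh v}{Y+\cosh v}
\]
both factors are nondecreasing for $v>0$. Therefore
\begin{equation}\label{Gt}
G(t)\ge\frac{K_t(v_0)}{K_1(v_0)}\,G(1)>0 .
\end{equation}
By Eqs.~\eqref{mode}, \eqref{skew}, \eqref{G1} and \eqref{Gt}, all terms of \eqref{DS} are nonnegative, and those with $j>N$ are positive. This proves Theorem 1.

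\section{\label{sect:4}Uniqueness of $T^*$ and its dependence on $N$}

We can now decide how many times the energy-entropy balance changes.

\medskip\noindent\textbf{Theorem 2.} \emph{Suppose that $E_F$ is regular.}

\emph{(a) If $m_j\le E_F$ for all $j$, then $\mu_N(T)<E_F$ for all $T>0$.}

\emph{(b) Otherwise $\mu_N(T)=E_F$ has exactly one positive solution $T_N^*$. One has $\mu_N>E_F$ for $0<T<T_N^*$, $\mu_N<E_F$ for $T>T_N^*$, and $\mu_N'(T_N^*)<0$.}
\medskip

In case (a) every energy $\mu\ge E_F$ is regular. If $\mu_N(T_1)\ge E_F$, Theorem 1 forces $\mu_N$ to increase strictly as $T$ is lowered from $T_1$ to zero. This contradicts $\mu_N(0^+)=E_F$.

In case (b), Theorem 1 shows that $\mu_N-E_F$ has negative slope at each positive zero, so it has at most one. It is negative at high temperature. We need only show that it is positive at low temperature.

Let $j$ be the first index with $m_j\ne E_F$. By regularity, $E_h=E_F-\ve_{N-j}$ is smaller than $E_p=\ve_{N+j}-E_F$. In the grand canonical ensemble at $\mu=E_F$, the inequality $\mu_N>E_F$ means $\Pr(N)>\Pr(N+1)$. The particle number in that ensemble is $N+\frac12+X_0+X_p-X_h$. Here $X_p$ counts particles in the levels $i\ge N+j$, $X_h$ counts holes in $i\le N-j$, and $X_0+j-\frac12$ counts particles in $|i-N|<j$. The three variables are independent.

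The distribution $\pi$ of $X_0$ is symmetric and, by \eqref{Newton}, unimodal. As $T\to0$ it tends to a centered fair binomial distribution with an odd number of trials, so $\pi_{1/2}-\pi_{3/2}$ has a positive limit. Consequently
\begin{align*}
\Pr(N)-\Pr(N+1)&=\sum_{l\ge1}\Pr(X_h=l)\,(\pi_{l-1/2}-\pi_{l+1/2})+O(e^{-\beta E_p})\\
&\ge2^{-N}e^{-\beta E_h}(\pi_{1/2}-\pi_{3/2})+O(e^{-\beta E_p}).
\end{align*}
This is positive for small $T$, and Theorem 2 follows.

The hypothesis is easily checked from the spacings $\delta_i=\ve_i-\ve_{i-1}$, because
\begin{equation}\label{spacing}
m_{j+1}-m_j=\tfrac12(\delta_{N+j+1}-\delta_{N-j}).
\end{equation}

\medskip\noindent\textbf{Theorem 3.} \emph{(a) If $\delta_1\ge\delta_2\ge\cdots$, then $\mu_N'(T)<0$ for all $N\ge1$ and $T>0$.}

\emph{(b) If $\delta_1<\delta_2<\cdots$, then Theorem 2(b) holds for all $N\ge1$. Moreover, $\mu_N'(T)<0$ for all $T\ge T_N^*$, and}
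\[
T_1^*<T_2^*<T_3^*<\cdots .
\]

In case (a) the midpoints do not increase, so every energy is regular and Theorem 1 applies. In case (b) we have $m_j>E_F$ for $j\ge1$, so every $\mu\le E_F$ is regular. Theorems 1 and 2 then give everything except the ordering of the temperatures.

To prove the ordering, let $\tau_k$ be $Z_k$ with energies measured from the ground state, so that $\mu_k-\ve_k=T\ln(\tau_k/\tau_{k+1})$. Fix $T=T_N^*$. For $\xi,\zeta\in[0,1]$, take the levels $(1-\zeta)\ve_i+\zeta\ve_{i+1}$, $i\ge0$, and add a level $i=-1$ at distance $\delta_1-T\ln\xi$ below the lowest one. Let $\Phi_k(\xi,\zeta)$ be the logarithm of the partition function of $k+1$ particles in these levels, again measured from the ground state, and let $\langle\cdot\rangle^{(k)}$ be the corresponding average. The function $\Phi_k$ is continuous on the closed square, with
\[
\Phi_k(0,0)=\ln\tau_k,\qquad \Phi_k(1,1)=\ln\tau_{k+1}.
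\]
Let $H_j$ be the number of particles in the levels $i\ge j$, minus its ground-state value. Inside the square,
\begin{equation}\label{Phi}
\xi\,\partial_\xi\Phi_k=\langle H_0\rangle^{(k)}>0,\qquad
\partial_\zeta\Phi_k=-\beta\sum_{j\ge1}(\delta_{j+1}-\delta_j)\langle H_j\rangle^{(k)}<0 .
\end{equation}

On passing from $k=N$ to $k=N+1$, the vacancy probability of level $i$ is multiplied by a factor proportional to $e_{N+2}/e_{N+1}$ evaluated without that level. This factor is smallest when the largest weight is omitted, that is, for $i=-1$. Call its value there $\chi$; we have $\chi<1$. For $j\le N$, $H_j$ counts the holes below level $j$ in both systems. For $j>N$ it counts particles in both, and its mean increases. Thus
\[
\langle H_j\rangle^{(N+1)}\ge\chi\langle H_j\rangle^{(N)},
\]
with equality for $j=0$ and strict inequality for $j>N$.

Since $\tau_N=\tau_{N+1}$, Eq.~\eqref{Phi} shows that a level curve of $\Phi_N$ joins $(0,0)$ to $(1,1)$, with both coordinates increasing. Along it $d\Phi_{N+1}<\chi\,d\Phi_N=0$. Hence $\tau_{N+2}<\tau_{N+1}$, or $\mu_{N+1}(T_N^*)>\ve_{N+1}$. By Theorem 2, $T^*_{N+1}>T_N^*$, which completes the proof.

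The temperature of Ref.~\cite{Sevilla} is recovered as a limit. Suppose in case (b) that $\ve_i\sim\text{const}\cdot i^{s/d}$ with $d/s<1$. At $\mu=E_F$ and $T=\bar TE_F$, the grand canonical particle number has variance $O(N)$, and its mean divided by $N$ tends to
\begin{equation}\label{I}
I(\bar T)=\int_0^\infty\frac{dx}{1+\exp[(x^{s/d}-1)/\bar T]} .
\end{equation}
By Chebyshev's inequality, the most probable number divided by $N$ has the same limit. By \eqref{Newton}, for large $N$ we then have $\mu_N>E_F$ if $I<1$, and $\mu_N<E_F$ if $I>1$. The function $I$ is analytic, is below one at small $\bar T$ by the Sommerfeld expansion, and diverges at large $\bar T$. So $T_N^*/E_F$ converges to a positive solution of $I=1$. For the box this is the value $1.896$ reported in Ref.~\cite{Sevilla}.

\section{\label{sect:5}The temperature $T^*$ in box, harmonic and anharmonic traps}

For the one-dimensional box, $\ve_i\propto(i+1)^2$, and Theorem 3(b) applies. The levels $\ve_i\propto(i+\frac12)^{s/d}$ reproduce the power-law density of states, and for $d=1$ they are the semiclassical levels of $|x|^\alpha$. They fall under Theorem 3(b) if $d/s<1$ and under Theorem 3(a) otherwise. For these levels the threshold $d/s=1$ is therefore exact at every $N$.

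Degeneracy changes the criterion. Consider the isotropic harmonic trap in any dimension and with any spin multiplicity. Let the shell at $E_F$ have $g$ states, of which $N_F$ are occupied in the $N$-particle ground state, with $0\le N_F<g$. At $\mu=E_F$, the function \eqref{J} starts at $g-2N_F-1$. It never decreases, since the shells are equally spaced and their degeneracies do not decrease.

If $m_j\ne E_F$, then $J$ has the sign of $E_F-m_j$ between the points $E_F-\ve_{N-j}$ and $\ve_{N+j}-E_F$. Monotonicity of $J$ thus implies that $E_F$ is regular, and that $m_j>E_F$ is possible only if $2N_F\ge g$. Conversely, if $2N_F\ge g$, then $m_{N_F}>E_F$. By Theorem 2, \emph{a temperature $T_N^*$ exists if and only if $2N_F\ge g$, and it is then unique}. The influence of shell filling at low temperature is known \cite{Schneider}. The present statement covers all temperatures at fixed $N$.

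Regularity cannot be dropped from Theorem 2. For spin-$\frac12$ fermions in the one-dimensional box with $N$ even, one has $m_1<E_F<m_2$. The ground-state degeneracies give $\mu_N=E_F-T\ln2+o(T)$. For large $N$, however, the argument following Eq.~\eqref{I} gives temperatures at which $\mu_N>E_F$. There are then at least two crossings.

We finally turn to the exact levels of anharmonic traps.

\medskip\noindent\textbf{Theorem 4.} \emph{For every even integer $\alpha\ge4$, the level spacings of $-d^2/dx^2+x^\alpha$ on the line strictly increase. Hence Theorem 3(b) holds for spinless fermions in these traps.}
\medskip

The inequality $\delta_2\ge\delta_1$ is known from correlation inequalities \cite{Ellis}. To reach all the levels we use exact quantization conditions of the kind developed by Voros \cite{Voros} and by Dorey and Tateo \cite{Dorey}. Put $\phi=2\pi/(\alpha+2)$ and $\omega=e^{i\phi}$. We need two published results.

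(i) Sibuya \cite{Sibuya}: the equation $-\psi''+x^\alpha\psi=E\psi$ has a solution $\psi(x,E)$ that decays as $x\to+\infty$ and is entire in both variables, with $\psi(0,E)$ and $\psi'(0,E)$ of order $\frac12+\frac1\alpha<1$ in $E$. The function $\psi_j=\psi(\omega^{-j}x,\omega^{2j}E)$ solves the same equation and decays along $\arg x=j\phi$. The Wronskian of $\psi$ and $\psi_1$ is independent of $E$.

(ii) Shin \cite{Shin}: for $2\le j\le\alpha$, the eigenvalues of $-u''+(-1)^{j-1}(iz)^\alpha u=\lambda u$, with decay along the rays $\arg z=-\pi/2\pm j\phi/2$, are real and positive.

Let $D_+(z)$ and $D_-(z)$ be the products of $1+z/\ve_n$ over even and odd $n$, respectively. By Hadamard's theorem they are proportional to $\psi'(0,-z)$ and $\psi(0,-z)$. The Wronskian of $\psi$ and $\psi_j$ is therefore proportional to
\begin{equation}\label{W}
W_j(E)=D_+(-E)D_-(-\omega^{2j}E)-\omega^{-j}D_-(-E)D_+(-\omega^{2j}E).
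\end{equation}
The rotation $z=-i\omega^{-j/2}x$ turns the condition $W_j=0$ into problem (ii), with $\lambda=-\omega^jE$. Hence
\begin{equation}\label{Wprod}
W_j(E)=(1-\omega^{-j})\prod_k(1+\omega^jE/\lambda_k),\qquad\lambda_k>0,
\end{equation}
the product being empty for $j=1$.

Choose $j=\lfloor(\alpha+2)/4\rfloor$ and $\theta=\pi-2j\phi$. Then $\theta=\phi\le\pi/3$ if $4$ divides $\alpha$, and $\theta=0$ otherwise. With $A_\vartheta(x)=\arg(1+e^{i\vartheta}x)$, define for $E\ge0$
\begin{equation}
\Theta_\pm(E)=\sum_{n\ \mathrm{even/odd}}A_\theta(E/\ve_n)+\sum_kA_{j\phi}(E/\lambda_k),\qquad
\rho=\frac\theta2+\Theta_--\Theta_+ .
\end{equation}
We have $A_\vartheta'=\sin\vartheta/(1+2x\cos\vartheta+x^2)$, and both angles are at most $\pi/2$. Every nonzero term is thus increasing and strictly concave, and vanishes at $E=0$.

If $\theta=0$, then $\rho=0$. If $\theta=\phi$, the identity $W_1(-\omega^{-1}E)=1-\omega^{-1}$ reads
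\[
\Pi(E)\sin\rho(E)=\sin(\theta/2),\qquad \Pi(E)=\prod_n|1+e^{i\theta}E/\ve_n|\ge1 .
\]
Continuity from $\rho(0)=\theta/2$ and concavity of the sine then give
\begin{equation}\label{rho}
0<\rho(E)\le\frac{\theta}{2\Pi(E)} .
\end{equation}
In either case the two terms of \eqref{W} are real multiples of unit complex numbers whose phases differ by $\pi/2+\rho$, so these numbers are not parallel. One term vanishes exactly when $W_j$ is parallel to the other. The phase of $W_j$ is given by \eqref{Wprod}, where $\arg(1-\omega^{-j})=(\pi+\theta)/4$. Counting the levels upward from $E=0$, we obtain
\begin{equation}\label{quant}
\Theta_\pm(\ve_n)=\frac\pi2\left(n+\frac12\right)\pm\frac\theta4,
\end{equation}
with the upper sign for even $n$ and the lower sign for odd $n$.

We must show that $\ve_n<\bar\ve=(\ve_{n-1}+\ve_{n+1})/2$ for $n\ge1$. If $\theta=0$, the functions $\Theta_\pm$ coincide, and this follows from strict concavity. Let $\theta=\phi$. For odd $n$, Eq.~\eqref{quant} gives
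\[
\Theta_+(\ve_n)=\tfrac12[\Theta_+(\ve_{n-1})+\Theta_+(\ve_{n+1})]-\rho(\ve_n)<\Theta_+(\bar\ve),
\]
as required. For even $n\ge2$ it gives instead
\begin{equation}\label{even}
\rho(\ve_n)=\Theta_-(\ve_n)-\tfrac12[\Theta_-(\ve_{n-1})+\Theta_-(\ve_{n+1})].
\end{equation}
Suppose that $\ve_n\ge\bar\ve$, and write $\bar\ve=(1+\eta)\ve_{n-1}$. Since $\Theta_\pm(E)/E$ decreases, Eq.~\eqref{quant} implies
\begin{equation}\label{ratios}
\eta\ge\frac2{2n-1},\qquad\frac{\ve_n}{\ve_0}\ge1+\frac{3n}2 .
\end{equation}
For $x\ge1$, the quantity $1+2x\cos\theta+x^2$ is bounded by both $(1+x)^2$ and $(1+x)(x+\cos\theta)$. Hence $-A_\theta''\ge2\sin\theta/(1+x)^3$, so that $A_\theta(x)-x\sin\theta/(1+x)$ is concave there. In Eq.~\eqref{even} we bound $\Theta_-(\ve_n)$ below by $\Theta_-(\bar\ve)$ and keep only the term belonging to the level $n-1$:
\begin{align*}
\rho(\ve_n)&\ge A_\theta(1+\eta)-\tfrac12[A_\theta(1)+A_\theta(1+2\eta)]\\
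&\ge\frac{\eta^2\sin\theta}{4(1+\eta)(2+\eta)}\ge\frac{\sin\theta}{4n(2n+1)} .
\end{align*}
With \eqref{rho} and $\theta/\sin\theta\le2\pi/(3\sqrt3)<1.21$, this yields
\begin{equation}\label{upper}
\Pi(\ve_n)<2.42\,n(2n+1).
\end{equation}

On the other hand, $|1+e^{i\theta}x|^2\ge1+x+x^2$. For $n=2$, the ratios $\ve_2/\ve_k$ with $k=0,1,2,3$ are at least $4$, $\frac53$, $1$ and $\frac12$. Thus
\[
\Pi(\ve_2)\ge\left(21\cdot\tfrac{49}9\cdot3\cdot\tfrac74\right)^{1/2}=24.5,
\]
whereas the right side of \eqref{upper} is $24.2$. For $n\ge4$, the factor $k=0$ is at least $\frac32(n+1)$ by \eqref{ratios}. Each factor with $1\le k\le n$ is at least $\sqrt3$, and the factor $k=n+1$ is at least $\sqrt7/2$. Therefore
\[
\Pi(\ve_n)\ge\tfrac34\sqrt7\,(n+1)\,3^{n/2}.
\]
At $n=4$ this exceeds $89$, whereas the right side of \eqref{upper} is $87.12$. Under $n\to n+2$ the lower bound grows by a factor larger than $3$, and the upper bound by a factor smaller than $3$. Inequality \eqref{upper} thus fails for every even $n\ge2$, and Theorem 4 is proved.

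\section{\label{sect:6}Conclusions and Final Remarks}

We have shown that the division into energy-dominated and entropy-dominated states proposed in Ref.~\cite{Sevilla} holds exactly, down to one particle, whenever the level spacings increase. The two regions of the $N$-$T$ plane are separated by a single increasing sequence $T_N^*$, above which the chemical potential decreases with temperature. This includes the box and all even power-law traps steeper than the harmonic one. The results carry over to impenetrable bosons in these traps, which have the same many-body spectrum \cite{Girardeau}.

At finite $N$ the criterion involves the particle-hole midpoints $m_j$, which can disagree with the smooth density of states. Harmonic traps in $d\ge2$ show the anomaly whenever the Fermi shell is at least half filled, although they have $d/s>1$. Spin degeneracy in a box can produce more than one crossing.

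Two questions are not settled here. We have not proved that $\mu_N$ has only one maximum inside $(0,T_N^*)$. Also, when $\alpha$ is not an even integer, we have checked the spacing condition for the semiclassical levels of $|x|^\alpha$ but not for the exact ones.

\end{document}
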